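\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thmy}{Theorem}
\renewcommand{\thethmy}{\Alph{thmy}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ov}[1]{\overline{#1}}

\title{Doubling conditions and the Tarski number of a direct product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tarski number $\T(G)$ of a non-amenable group $G$ is the least number of pieces in a paradoxical decomposition of $G$. Ershov, Golan, and Sapir asked whether a direct product can have a smaller Tarski number than both of its factors. The case of two equal factors is a problem in Sapir's book.

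We show that this happens in both cases. For every $n\geq 4$ we construct finitely generated residually finite $p$-groups $G$, $H$, $K$ such that $\T(G)\geq 3n-1$ and $\T(H),\T(K)\geq 4n-4$, whereas $G\times G$ and $H\times K$ have paradoxical decompositions with at most $2n+2$ pieces.

The proof uses a linear version of Gromov's doubling condition. We build a space of normal forms in which every subspace has many continuations. The normal forms produced by certain subgroups are exponentially rare, and they can be deleted without losing this property.

\medskip\noindent
\emph{Keywords:} amenability, Tarski number, paradoxical decomposition, direct product, Golod group

\noindent\emph{MSC:} 43A07, 20F65, 20F50
\end{abstract}

\section{Introduction}

A group is non-amenable if and only if it contains finitely many disjoint pieces which can be translated so as to cover the group twice. The least possible number of pieces is the Tarski number $\T(G)$. By a theorem of J\'onsson and Dekker, $\T(G)=4$ holds exactly for the groups with a non-abelian free subgroup. Ceccherini-Silberstein, Grigorchuk, and de la Harpe \cite{CGH} asked which other values occur. Ershov, Golan, and Sapir \cite{EGS} realized the values $5$ and $6$ and found two-generator groups with arbitrarily large Tarski numbers. Recently, Golan \cite{Golan} proved that every integer $n\geq4$ is a Tarski number.

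Much less is known about the behavior of $\T$ under group constructions, even for direct products. Decompositions lift from quotients, so
\[
\T(H\times K)\leq\min\{\T(H),\T(K)\}.
\]
Equality holds if one factor is amenable, and in general the minimum is at most $2(\T(H\times K)-1)^2$ \cite[Thm.~1(c),(d)]{EGS}. In the remarks after that theorem the authors ask whether the displayed inequality can be strict. For $H=K$ this is \cite[Problem~5.9.23]{Sapir}. To our knowledge, both questions have remained open. One difficulty is that the usual lower bounds for $\T$ pass to direct products: they come from knowing that all subgroups with few generators are finite or amenable.

Our construction has a loose analogue in the work of Diekert, Myasnikov, and Wei\ss\ \cite{DMW} on Schreier graphs of amalgams and HNN extensions. They verify Gromov's condition by giving every normal form two continuations, and they deduce that the words which are trapped in a vertex group are exponentially rare. In our setting, normal forms are vectors of a graded module, and we require that every \emph{subspace} has enough continuations. If the vectors which a subgroup can produce are exponentially rare, then we can set them to zero and keep the continuations. This makes the subgroup finite, while a doubling inequality survives.

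Several ideas come from earlier work. Making subgroups finite by relations of high degree goes back to Golod \cite{Golod}. Relations placed at prescribed positions were used by Smoktunowicz \cite{Smok}, and large nil modules were built by Bahturin and Olshanskii \cite{BO}. Our weight function is modeled on Miller's argument for subshifts \cite{Miller}. Leading terms were applied to amenability by Bartholdi \cite{Bar}, and non-amenability of Golod--Shafarevich groups is due to Ershov and Jaikin-Zapirain \cite{EJ}. Our group $H$ is a variant of the two-generator groups in \cite[Thm.~2]{EGS}. The proofs below do not depend on these results.

\medskip\noindent{\bf Outline.}
Theorem~\ref{thm:A} answers both questions. It follows from a criterion for paradoxical decompositions of $H\times K$ (Theorem~\ref{thm:B}) and from the existence of suitable factors (Theorem~\ref{thm:C}). In the criterion, $K$ is paradoxical up to a small error, and $H$ corrects the error. After fixing notation, we state these results in Section~\ref{sec:results}. The modules are constructed in Section~\ref{sec:modules}, and Section~\ref{sec:proofs} contains the proofs of the theorems.

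\section{Notation}

\noindent{\bf Groups.}
Groups act on the right. A group is \emph{$k$-generated} if it has a generating set with at most $k$ elements. A \emph{$p$-group} is a possibly infinite group in which the order of every element is a power of the prime $p$.

\medskip\noindent{\bf Paradoxical pairs.}
A pair $(S_1,S_2)$ of finite subsets of a group $G$ is \emph{paradoxical} if
\begin{equation}\label{eq:hall}
|A_1S_1\cup A_2S_2|\geq|A_1|+|A_2|\qquad\text{for all finite }A_1,A_2\subseteq G .
\end{equation}
By Hall's marriage theorem, this means that there are injections $f_1,f_2:G\to G$ with disjoint images and $f_i(g)\in gS_i$. The Tarski number $\T(G)$ is the minimum of $|S_1|+|S_2|$ over all paradoxical pairs, see \cite[Lem.~2.5, Thm.~2.6]{EGS}. Lifting the injections shows that $\T(G)\leq\T(\ov G)$ for every quotient $\ov G$.

Condition \eqref{eq:hall} is not affected if $S_i$ is replaced by a left translate. Thus, we may always assume $1\in S_1\cap S_2$. Both sides of \eqref{eq:hall} are additive over the left cosets of any subgroup containing $S_1\cup S_2$, so the condition does not depend on the ambient group.

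A finite set $S$ is \emph{doubling} if $|AS|\geq2|A|$ for all finite $A$. If $(S_1,S_2)$ is paradoxical, then $S_1\cup S_2$ is doubling. If $S$ is doubling, then $(S,S)$ is paradoxical.

\medskip\noindent{\bf Modules.}
Given a prime $p$ and integers $q\geq4$ and $r\geq1$, let $V$ be the $\F$-vector space with basis $x_i^{(j)}$, where $1\leq i\leq q$ and $j\in\Z/r\Z$. Let $V^{(j)}$ be the span of $x_1^{(j)},\dots,x_q^{(j)}$. The \emph{shift} $\tau$ maps $x_i^{(j)}$ to $x_i^{(j+1)}$.

A \emph{module} is a graded right module $M=\bigoplus_{e\geq0}M_e$ over the tensor algebra of $V$ such that every $M_e$ has finite dimension. It is \emph{expanding in degree $e$} if
\begin{equation}\label{eq:exp}
\dim\sum_jE_jV^{(j)}\;\geq\;\frac32\sum_j\dim E_j
\end{equation}
for all families of subspaces $E_j\leq M_e$, $j\in\Z/r\Z$. It is \emph{expanding} if this holds for all $e$. In that case \eqref{eq:exp} holds for all finite-dimensional graded subspaces $E_j$.

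Condition \eqref{eq:exp} passes to direct sums $M'\oplus M''$: apply it in $M'$ to the spaces $E_j\cap M'$ and in $M''$ to the projections of the $E_j$. In particular, it is preserved by tensoring with a finite-dimensional vector space.

For a finite-dimensional subspace $E\leq M$, let $\ini(E)$ be the span of the lowest nonzero homogeneous components of the elements of $E$. It is a graded subspace of the same dimension as $E$. Its part of degree $e$ consists of the degree $e$ components of the elements of $E\cap M_{\geq e}$.

\medskip\noindent{\bf Unitriangular matrices.}
Let $\U_m$ be the group of upper triangular matrices $g=(g[a,c])_{0\leq a\leq c\leq m}$ with $g[a,c]\in V^{\otimes(c-a)}$ and $g[a,a]=1$. Entries are multiplied in the tensor algebra. This is a finite $p$-group, and $\tau$ acts on it entrywise.

We also use such matrices with indices in $\{0,1,2,\dots\}$. A matrix has \emph{width} at most $D$ if $g[a,c]=0$ whenever $c-a>D$. A matrix of finite width acts on any module by $wg=\sum_cw\,g[a,c]$ for $w\in M_a$.

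\section{Results}\label{sec:results}

\begin{thmy}\label{thm:A}
Let $n\geq4$. For every sufficiently large prime $p$ there are finitely generated residually finite $p$-groups $G$, $H$, and $K$ such that
\begin{enumerate}
\item $\T(H)\geq4n-4$ and $\T(K)\geq4n-4$, but $\T(H\times K)\leq2n+2$;
\item $\T(G)\geq3n-1$, but $\T(G\times G)\leq2n+2$.
\end{enumerate}
\end{thmy}

The upper bounds rest on the following notion. It allows a small loss in \eqref{eq:hall}, but asks for a gain whenever corresponding translates of $A_1$ and $A_2$ overlap.

\begin{definition}\label{def:almost}
Let $\delta>0$. An \emph{$(n,\delta)$-system} in a group $K$ consists of two sets $S_i=\{s_{i,0},\dots,s_{i,n}\}$, $i=1,2$, with $s_{i,0}=1$ such that
\begin{equation}\label{eq:almost}
|A_1S_1\cup A_2S_2|\geq(1-\delta)\Bigl(|A_1|+|A_2|+\tfrac12\,|A_1s_{1,l}\cap A_2s_{2,l}|\Bigr)
\end{equation}
for all finite $A_1,A_2\subseteq K$ and all $0\leq l\leq n$.
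\end{definition}

\begin{thmy}\label{thm:B}
For every non-amenable $n$-generated group $H$ there is some $\delta>0$ such that $\T(H\times K)\leq2n+2$ for every group $K$ with an $(n,\delta)$-system.
\end{thmy}

\begin{thmy}\label{thm:C}
Let $n\geq4$, let $p$ be a sufficiently large prime, and let $P=(\Z/p\Z)^n$.
\begin{enumerate}
\item There is a non-amenable $n$-generated residually finite $p$-group $H$ with an epimorphism $H\to P$ such that
\begin{itemize}
\item no subset with at most $4n$ elements is doubling, and
\item every $3n$-generated subgroup which does not map onto $P$ is finite.
\end{itemize}
\item For every $\delta>0$ there is a finitely generated residually finite $p$-group $K$ with an $(n,\delta)$-system and an epimorphism $K\to P$ such that
\begin{itemize}
\item every $(2n-4)$-generated subgroup is finite, and
\item every $(3n-4)$-generated subgroup which maps onto $P$ is finite.
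\end{itemize}
\end{enumerate}
\end{thmy}

The group $G$ of Theorem~\ref{thm:A} will be the fiber product of $H$ and $K$ over $P$. The finiteness conditions are complementary: a small subgroup of $G$ has finite image in $H$ or in $K$. A subgroup of $G\times G$ can avoid this alternative by using one coordinate for each of the two groups.

\begin{example}
For $n=4$ we obtain a group with $\T(G\times G)\leq10<11\leq\T(G)$. For large $n$, the lower bounds for $\T(G)/\T(G\times G)$ and $\min\{\T(H),\T(K)\}/\T(H\times K)$ tend to $3/2$ and $2$, respectively. \hfill$\Diamond$
\end{example}

The groups with $\T\geq5$ are those without non-abelian free subgroups, and this class is closed under direct products. The analogous statement fails for all larger thresholds from some point on.

\begin{corollary}
For every $t\geq11$, the class of groups with Tarski number at least $t$ is not closed under direct products. For $t\geq13$ it is not closed under direct squares.
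\end{corollary}

\begin{proof}
Choose $n\geq4$ with $2n+2<t\leq4n-4$, respectively $2n+2<t\leq3n-1$.
\end{proof}

\begin{remark}
We do not know whether the ratio $\min\{\T(H),\T(K)\}/\T(H\times K)$ is bounded. Theorem~\ref{thm:B} cannot settle this. Indeed, for $\delta\leq1/5$, inequality \eqref{eq:almost} with $A_1=A_2$ and $l=0$ shows that $S_1\cup S_2$ is doubling, so that $\T(K)\leq4n+2$. \hfill$\Diamond$
\end{remark}

\section{Expanding modules and thin subgroups}\label{sec:modules}

Throughout this section, $N$ is a finitely generated free group with distinguished elements $b_i^{(j)}$, where $1\leq i\leq q$ and $j\in\Z/r\Z$.

\begin{definition}
A homomorphism $\varphi:N\to\U_m$ is \emph{standard} if $\varphi(b_i^{(j)})[a,a+1]=x_i^{(j)}$ for all $i$, $j$, and $a$. A subgroup $\Phi\leq N$ is \emph{thin} if for every $m$ there are a standard homomorphism $\varphi$ and $y_1,\dots,y_{q-3}\in\U_m$ such that $\varphi(\Phi)$ is contained in the subgroup generated by all $\tau^j(y_l)$.
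\end{definition}

\begin{proposition}\label{prop:module}
Assume that standard homomorphisms exist for all $m$, and let $\rho\geq1$. Then there are an expanding module $M$ with $M_0\neq0$ and a linear action of $N$ on $M$ with the following properties.
\begin{enumerate}
\item If $w\in M_e$ and $g\in N$, then $wg-w\in M_{>e}$. The component of degree $e+1$ of $wb_i^{(j)}$ is $wx_i^{(j)}$.
\item Every thin $\rho$-generated subgroup acts through a finite group.
\end{enumerate}
\end{proposition}

For the proof we put $\theta=q-\frac32$ and fix $m$ such that
\begin{equation}\label{eq:m}
\bigl(1+\rho m^2(q-2)^m\bigr)\,\theta^{-m}\leq\tfrac12 .
\end{equation}

\noindent{\bf Segments.}
A \emph{cell} is an interval $[im,(i+1)m]$. It is even or odd according to the parity of $i$. A \emph{segment} $Q$ of length $L$, where $m$ divides $L$, consists of
\begin{itemize}
\item a graded quotient $Q_0\oplus\dots\oplus Q_L$ of the right module $\bigoplus_{e\leq L}V^{\otimes e}$ which is expanding in all degrees below $L$ and has $Q_0=\F$, and
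\item a standard homomorphism $N\to\U_m$ for each cell in $[0,L]$, called its \emph{label}.
\end{itemize}
The \emph{concatenation} of $Q$ and $Q'$ has the components $Q_0,\dots,Q_L$, followed by $Q_L\otimes Q'_1$, $Q_L\otimes Q'_2$, and so on. It is again a segment. An infinite concatenation is an expanding module in which all cells have labels.

\medskip\noindent{\bf The action.}
Fix a free basis of $N$. For a basis element $y$, let $y'$ be the unitriangular matrix whose block on each odd cell is the image of $y$ under the label of that cell, and whose other off-diagonal entries vanish. Define $y''$ in the same way with the even cells. Cells of equal parity are disjoint, so $y'$, $y''$, and their inverses have width at most $m$. We let $y$ act as $y'y''$. A word of length $\lambda$ then has width at most $2m\lambda$, whatever the labels are.

Restricting matrices to an interval of indices is a homomorphism. The restriction of the action to a cell is therefore the label of this cell, which gives property 1 of Proposition~\ref{prop:module}. Moreover, the restriction to a union of consecutive cells beginning with an even one depends only on the labels of these cells.

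\medskip\noindent{\bf Barriers.}
Let $\Phi=\gen{f_1,\dots,f_\rho}$, and let $D$ bound the widths of the $f_i$ for all choices of labels. A \emph{path} from $a$ to $c$ is a product
\[
f_{i_1}[a_0,a_1]\,f_{i_2}[a_1,a_2]\cdots f_{i_s}[a_{s-1},a_s]\in V^{\otimes(c-a)},\qquad a=a_0<\dots<a_s=c .
\]
Consider an interval $[e,e+L]$ with $L>2D$ which is a union of cells and begins with an even one. Let $T\leq V^{\otimes L}$ be the sum of all spaces
\[
V^{\otimes a}\otimes\pi\otimes V^{\otimes(L-c)},
\]
where $0\leq a\leq D$, $L-D\leq c\leq L$, and $\pi$ is a path from $e+a$ to $e+c$. The interval is a \emph{barrier} for $\Phi$ in a segment or module $M$ if $M_eT=0$. A barrier remains a barrier if we pass to a quotient, change labels outside of it, or concatenate with segments having an even number of cells.

\begin{lemma}\label{lem:barrier}
If every interval of length $L'$ contains a barrier for $\Phi$, then $\Phi$ acts on $M$ through a finite group.
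\end{lemma}

\begin{proof}
The entries of a product of $L'$ matrices $f_i-1$ are sums of paths with $L'$ factors. Such a path covers a barrier $[e,e+L]$. If it is nonzero, then its steps have length at most $D$, so it visits both $[e,e+D]$ and $[e+L-D,e+L]$. Hence, it acts as zero. The $f_i-1$ therefore generate a nilpotent $\F$-algebra of operators on $M$, and this algebra is finite.
\end{proof}

\noindent{\bf Patterns.}
A \emph{blank} is a segment with a single cell and with components $V^{\otimes e}$, $0\leq e\leq m$. A \emph{pattern} is a finite sequence of \emph{pieces}. Each piece is either a blank or a segment which we declare to be \emph{frozen}. We identify a pattern with the concatenation of its pieces. A blank has \emph{cost} $\frac12$, and a frozen segment $Q$ of length $L$ has cost $(\rho+1)^L\dim Q_L$. The cost of a pattern is the product of the costs of its pieces.

\begin{lemma}\label{lem:delete}
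Let $\Phi$ be thin and $\rho$-generated, and let $\Pi$ be a pattern of cost less than $1$. For all large $s$, a segment which is a barrier for $\Phi$ can be obtained from the concatenation $\Pi^s$ by relabeling the blanks and passing to a quotient.
\end{lemma}

\begin{proof}
Give all blanks of $\Pi^s$ a label $\varphi$ which witnesses that $\Phi$ is thin. Let $L$ be the length of $\Pi^s$, and let $T$ be the space defined above for the interval $[0,L]$.

Cut every blank into $m$ \emph{free steps}. Then $\Pi^s$ consists of stages $1,\dots,t$, each of which is a free step or a frozen piece. Let $X_i=V$ in the first case, and let $X_i$ be the top component of the piece in the second case. Put $W_0=\F$ and $W_i=W_{i-1}\otimes X_i$. Let $f$ be the number of free steps. The group $\Lambda=(\Z/r\Z)^f$ acts on $V^{\otimes L}$ and on all $W_i$ by shifting the tensor factors of the free steps independently. Define
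\[
\kappa_i=\begin{cases}1/(r\theta)&\text{if stage $i$ is free,}\\ \dim X_i&\text{if stage $i$ is frozen,}\end{cases}
\qquad\omega_0=1,\qquad\omega_i=\omega_{i-1}\kappa_i .
\]

\emph{Step 1: the paths are exponentially rare.}
Let $\ov T\leq W_t$ be the smallest $\Lambda$-invariant subspace containing the image of $T$. We claim that
\begin{equation}\label{eq:rare}
\omega_t\dim\ov T\leq(D+1)(qr)^{2D}\operatorname{cost}(\Pi)^s .
\end{equation}
Assign each factor of a path to the piece $[e,e']$ for which the factor ends in $(e,e']$. For a frozen piece of length $L_0$, there are at most $(\rho+1)^{L_0}$ possibilities for the endpoints and indices of the assigned factors.

Now consider a blank to which some factor is assigned. There are at most $\rho m^2$ possibilities for the index and the endpoint $a'$ of the first such factor and the endpoint $c'$ of the last one. The factors after the first form a path from $a'$ to $c'$ inside the cell. They are entries of the matrices $\varphi(f_i)$. As $\U_m$ is finite, each $\varphi(f_i)$ is a product of matrices $\tau^j(y_l)$. The path therefore lies in the span of the $\Lambda$-translates of the products
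\[
y_{l_1}[a',a_1]\,y_{l_2}[a_1,a_2]\cdots y_{l_h}[a_{h-1},c'],\qquad a'<a_1<\dots<a_{h-1}<c',
\]
where only the positions between $a'$ and $c'$ are shifted. There are at most $(q-2)^m$ such products: at each position, either no factor ends or one of $q-3$ factors does.

Finally, there are $D+1$ choices for the starting point of the path and at most $(qr)^{2D}$ monomials which fill the positions before and after it. Every $\Lambda$-orbit has at most $r^f$ elements. Multiplying these numbers by $\omega_t$ and using \eqref{eq:m}, we obtain \eqref{eq:rare}. Since $D$ does not depend on $s$, we have $\omega_t\dim\ov T<1$ for large $s$.

\emph{Step 2: choosing what to delete.}
A \emph{chain} is a sequence of $\Lambda$-invariant subspaces $J_i\leq W_i$, $0\leq i\leq t$, with $J_{i-1}\otimes X_i\leq J_i$ and $\ov T\leq J_t$. Put $Z_0=J_0$ and, for $i\geq1$,
\[
Z_i=J_i/(J_{i-1}\otimes X_i)\ \leq\ (W_{i-1}/J_{i-1})\otimes X_i .
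\]
The \emph{weight} of the chain is $\sum_i\omega_i\dim Z_i$. Among the chains of least weight choose one which is maximal under inclusion. The chain $(0,\dots,0,\ov T)$ has weight less than $1$, so our chain has $J_0=0$.

Let $i\geq1$, and let $E$ be a nonzero $\Lambda$-invariant subspace of $W_{i-1}/J_{i-1}$ with preimage $\widetilde E$. Adding $\widetilde E\otimes X_i\otimes\dots\otimes X_h$ to $J_h$ for all $h\geq i-1$ gives a larger chain. In it, $\dim Z_{i-1}$ has grown by $\dim E$, and $\dim Z_i$ has dropped by $\dim(Z_i\cap(E\otimes X_i))$. No other $Z_h$ has grown. The weight must have increased, and so
\begin{equation}\label{eq:sparse}
\kappa_i\dim\bigl(Z_i\cap(E\otimes X_i)\bigr)<\dim E .
\end{equation}

\emph{Step 3: the quotient is expanding.}
Let stage $i$ be frozen. The smallest subspace $E$ with $Z_i\leq E\otimes X_i$ is $\Lambda$-invariant and has dimension at most $\kappa_i\dim Z_i$. By \eqref{eq:sparse} it is zero. Thus, $J_i=J_{i-1}\otimes X_i$.

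Let stage $i$ be free. For a family $(E_j)_{j\in\Z/r\Z}$ of subspaces of $W_{i-1}/J_{i-1}$ put
\[
\Delta\bigl((E_j)_j\bigr)=\dim\Bigl(Z_i\cap\bigoplus_jE_j\otimes V^{(j)}\Bigr)-\theta\sum_j\dim E_j .
\]
The function $\Delta$ is supermodular with respect to componentwise sums and intersections. Hence, there is a unique largest family at which it attains its maximum. This family is preserved by $\Lambda$. The shift at stage $i$ permutes its members cyclically, so they are all equal to one $\Lambda$-invariant space $E$. If the maximum were positive, then $E\neq0$ and $\dim(Z_i\cap(E\otimes V))>r\theta\dim E$, contrary to \eqref{eq:sparse}. Thus, $\Delta\leq0$ everywhere. Since $q-\theta=\frac32$, this is inequality \eqref{eq:exp} for the map $(W_{i-1}/J_{i-1})\otimes V\to W_i/J_i$.

Define the quotient of $\Pi^s$ by taking $W_i/J_i$ at the end of stage $i$, and $(W_{i-1}/J_{i-1})\otimes Q_e$ inside a frozen stage $i$ with piece $Q$. We have shown that this is a segment, and $T$ maps to zero in it.
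\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:module}]
Enumerate the thin $\rho$-generated subgroups as $\Phi_1,\Phi_2,\dots$, allowing repetitions. Let $\Pi_0$ consist of two blanks with arbitrary labels. Suppose that $\Pi_{i-1}$ is a pattern of cost less than $1$. Lemma~\ref{lem:delete} turns a power of $\Pi_{i-1}$ into a segment $B_i$ which is a barrier for $\Phi_i$. Freeze $B_i$ and let
\[
\Pi_i=\Pi_{i-1}^{s}\,B_i ,
\]
where $s\geq1$ is so large that $\Pi_i$ has cost less than $1$. All $\Pi_i$ and $B_i$ have an even number of cells.

Each pattern is a prefix of the next one, so in the limit we obtain an expanding module $M$ with an action of $N$. By induction on $h\geq i$, the pattern $\Pi_h$ arises from a power of $\Pi_i$ by relabeling blanks and passing to a quotient. Neither operation destroys the barriers $B_i$. So $M$ contains barriers for $\Phi_i$ with bounded gaps, and Lemma~\ref{lem:barrier} applies.
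\end{proof}

Next, we pass from the module to a group. Suppose that $N$ is a normal subgroup of finite index in a group $F$. Let $R$ be the intersection of the finitely many $F$-conjugates of the kernel of the action on $M$, and put $\ov N=N/R$.

\begin{lemma}\label{lem:group}
\begin{enumerate}
\item The group $\ov N$ is residually a finite $p$-group.
\item If all $F$-conjugates of a $\rho$-generated subgroup $\Phi\leq N$ are thin, then $\Phi$ has finite image in $\ov N$.
\item For every finite set $X\subseteq\ov N$ there are an expanding module $\widetilde M$, an action of $\ov N$ on it with property 1 of Proposition~\ref{prop:module}, and $v\in\widetilde M$ such that the vectors $vg$, $g\in X$, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $N$ acts on each $M/M_{>e}$ through a finite $p$-group. This gives the first claim. The second holds because $R$ is a finite intersection.

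For the third, take a finite $p$-quotient $\Gamma$ of $\ov N$ into which $X$ injects. The augmentation ideal $I$ of $\F[\Gamma]$ is nilpotent. Grade $\F[\Gamma]$ as a vector space by placing a complement of $I^{e+1}$ in $I^e$ in degree $2e$. On $\widetilde M=M\otimes\F[\Gamma]$, let $V$ act on the first factor and let $\ov N$ act diagonally. As a module, $\widetilde M$ is a direct sum of copies of $M$ with shifted degrees, so it is expanding. On the second factor, $g-1$ raises degrees by at least $2$. Thus, property 1 is preserved. Finally, take $v=w\otimes1$ with $0\neq w\in M_0$. Then $vg=wg\otimes g$.
\end{proof}

For $A\subseteq X$ we write $[A]$ for the span of $vA$. We have $\dim\ini([A])=|A|$. Property 1 also gives $\ini(Eg)=\ini(E)$ for all $g\in\ov N$ and all finite-dimensional subspaces $E$.

\section{Proofs for Theorems~\ref{thm:A}, \ref{thm:B}, and \ref{thm:C}}\label{sec:proofs}

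\subsection{Correcting the error in a direct product}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $z_1,\dots,z_n$ generate $H$, and put $z_0=1$. By F{\o}lner's criterion there is some $\varepsilon>0$ such that
\begin{equation}\label{eq:cheeger}
|A\{z_0,\dots,z_n\}|\geq(1+\varepsilon)|A|\qquad\text{for all finite }A\subseteq H .
\end{equation}
Choose $0<\delta<1$ with $(1-\delta)\bigl(1+\frac{\varepsilon}{2n+2}\bigr)\geq1$. Given an $(n,\delta)$-system in $K$, let
\[
\tilde s_{i,l}=(z_l,s_{i,l}),\qquad\widetilde S_i=\{\tilde s_{i,0},\dots,\tilde s_{i,n}\}.
\]
We show that $(\widetilde S_1,\widetilde S_2)$ is paradoxical. For finite $A_1,A_2\subseteq H\times K$ put
\[
a=|A_1|+|A_2|,\qquad B=A_1\widetilde S_1\cup A_2\widetilde S_2,\qquad C_l=A_1\tilde s_{1,l}\cap A_2\tilde s_{2,l}.
\]

First, we count in the fibers over $K$. For a finite set $Y\subseteq H\times K$ and $t\geq1$, let $Y^{(t)}$ be the set of elements of $K$ with at least $t$ preimages in $Y$. Then $|Y|=\sum_t|Y^{(t)}|$. Right multiplication permutes the fibers, so
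\[
A_i^{(t)}S_i\subseteq B^{(t)}\qquad\text{and}\qquad C_l^{(t)}\subseteq A_1^{(t)}s_{1,l}\cap A_2^{(t)}s_{2,l}.
\]
Summing \eqref{eq:almost} over $t$ yields
\begin{equation}\label{eq:overK}
|B|\geq(1-\delta)\bigl(a+\tfrac12|C_l|\bigr)\qquad\text{for all }l .
\end{equation}

Second, we count in the fibers over $H$. For $x\in H$ write $Y_x=Y\cap(\{x\}\times K)$, and put
\[
\alpha(x)=|(A_1)_x|+|(A_2)_x|,\qquad\beta(x)=|B_x|+\sum_l|(C_l)_x| .
\]
The sets $(A_1)_x\tilde s_{1,l}$ and $(A_2)_x\tilde s_{2,l}$ both lie in $B_{xz_l}$, and their intersection is $(C_l)_{xz_l}$. Hence, $\beta(xz_l)\geq\alpha(x)$ for all $x$ and $l$. Applying \eqref{eq:cheeger} to the sets $\{x\mid\alpha(x)\geq t\}$ and summing over $t$, we get
\begin{equation}\label{eq:overH}
|B|+\sum_{l=0}^n|C_l|\geq(1+\varepsilon)a .
\end{equation}

If $|C_l|\leq\varepsilon a/(n+1)$ for all $l$, then $|B|\geq a$ by \eqref{eq:overH}. Otherwise, $|B|\geq a$ follows from \eqref{eq:overK} and the choice of $\delta$.
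\end{proof}

\subsection{The group $H$}

\begin{proof}[Proof of Theorem~\ref{thm:C}, part 1]
Let $F$ be free of rank $n$, and let $N$ be the kernel of an epimorphism $F\to P$. Then $N$ is free of rank $q=(n-1)p^n+1$. Take $r=1$ and let $b_1,\dots,b_q$ be a basis of $N$. Standard homomorphisms exist, and every $(q-3)$-generated subgroup of $N$ is thin. Apply Proposition~\ref{prop:module} with $\rho=q-3$ and put $H=F/R$. By Lemma~\ref{lem:group}, all $(q-3)$-generated subgroups of $\ov N$ are finite, and $H$ is a residually finite $p$-group.

Let $A\subseteq\ov N$ be finite and $B=A\{1,b_1,\dots,b_q\}$. Apply Lemma~\ref{lem:group} with $X=B$. For $w\in[A]$ we have $wb_i-w\in[B]$, so $\ini([B])$ contains $\ini([A])V$. By \eqref{eq:exp}, $|B|\geq\frac32|A|$. Hence, $\ov N$ and $H$ are non-amenable.

If a $3n$-generated subgroup of $H$ does not map onto $P$, then its intersection with $\ov N$ has index at most $p^{n-1}$ in it. By Schreier's formula, this intersection is $3np^{n-1}$-generated. For large $p$ we have $3np^{n-1}\leq q-3$, so the subgroup is finite.

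Finally, let $S\subseteq H$ with $|S|\leq4n$. We may assume $1\in S$. Let $\ov S$ be the image of $S$ in $P$. Fix $e_0$, depending only on $n$, with $(e_0+1)^{4n}<2^{e_0}$. Since $P$ is abelian, we have $|\ov S^{\,e_0}|<2^{e_0}$. Thus, for some $e<e_0$ the set $Y=\ov S^{\,e}$ satisfies $|Y\ov S|<2|Y|$ and $|Y|<2^{e_0}$. Choose a preimage $g_y\in H$ of every $y\in P$, and let
\[
\Phi=\gen{\,g_y\,s\,g_{y\ov s}^{-1}\mid y\in Y,\ s\in S\,}\leq\ov N .
\]
For large $p$ we have $4n2^{e_0}\leq q-3$, and then $\Phi$ is finite. The set $A=\bigcup_{y\in Y}\Phi g_y$ satisfies
\[
|AS|\leq|\Phi|\,|Y\ov S|<2\,|\Phi|\,|Y|=2|A| .
\]
So $S$ is not doubling.
\end{proof}

\subsection{The group $K$}

Let $q=2n-1$, and let $r\geq\max\{2,1/\delta\}$ be a power of $p$. Let $F$ be the free group with basis $u,b_1,\dots,b_q,z_1,\dots,z_n$. Let $N$ consist of the elements in which the exponent sums of $u,z_1,\dots,z_n$ are all divisible by $r$. The exponent sums of $z_1,\dots,z_n$ define an epimorphism $F\to P$ which factors through $F/N$.

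Put $b_0=1$ and $b_i^{(j)}=u^jb_iu^{-j}$ for $j\in\Z$. Those with $i\geq1$ and $0\leq j<r$ are the distinguished elements of $N$. Changing $j$ by a multiple of $r$ conjugates $b_i^{(j)}$ inside $N$. Hence, for an action as in Proposition~\ref{prop:module}, the formula in property 1 holds for all $j\in\Z$. With $x_0^{(j)}=0$ it also holds for $i=0$.

\begin{lemma}\label{lem:thin}
Let $\Phi\leq F$ be $(2n-4)$-generated, or let it be $(3n-4)$-generated and map onto $P$. Then $\Phi\cap N$ is thin.
\end{lemma}

\begin{proof}
Let $\Gamma=\U_m\rtimes\gen\tau$, where $\tau g\tau^{-1}=\tau(g)$. This is a finite $p$-group. Consider homomorphisms $\varphi:F\to\Gamma$ which map $u$ to $\tau$ and each $b_i$ to the matrix with $x_i^{(0)}$ on the superdiagonal and zeros above it. Each of them maps $N$ into $\U_m$ and is standard on $N$.

We claim that $\varphi$ can be chosen such that $\varphi(\Phi)$ is $(2n-4)$-generated. This is clear in the first case. In the second case, $n$ of the generators of $\Phi$, say $g_1,\dots,g_n$, map to a basis of $P$. Let $\widehat F$ be the quotient of $F$ by the intersection of the kernels of all homomorphisms $F\to\Gamma$. It is a finite $p$-group, and every endomorphism of $F$ induces one of $\widehat F$. The endomorphism which fixes $u$ and the $b_i$ and sends $z_l$ to $g_l$ is surjective modulo the Frattini subgroup of $\widehat F$. Therefore, it is an automorphism of $\widehat F$. It follows that the images of $u,b_1,\dots,b_q,g_1,\dots,g_n$ in $\Gamma$ can be prescribed freely. Sending $g_1,\dots,g_n$ to $1$ proves the claim.

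Since $2n-4=q-3$, we can write the generators of $\varphi(\Phi)$ as $y_l\tau^{j_l}$ with $y_1,\dots,y_{q-3}\in\U_m$. Then $\varphi(\Phi)\cap\U_m$ is contained in the subgroup generated by all $\tau^j(y_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}, part 2]
Apply Proposition~\ref{prop:module} with $\rho=3nr^{n+1}$ and put $K=F/R$. The class of subgroups $\Phi$ in Lemma~\ref{lem:thin} is closed under conjugation, and each $\Phi\cap N$ is $\rho$-generated. By Lemma~\ref{lem:group}, $K$ has the two required finiteness properties and is a residually finite $p$-group.

It remains to show that
\[
s_{1,l}=b_{l-1}u,\qquad s_{2,l}=b_{n+l-1}u\qquad(1\leq l\leq n),
\]
together with $s_{1,0}=s_{2,0}=1$, form an $(n,\delta)$-system. Let $I_1=\{0,\dots,n-1\}$ and $I_2=\{n,\dots,2n-1\}$. Fix $l$ and finite sets $A_1,A_2$. Both sides of \eqref{eq:almost} are additive over the left cosets of $\ov N\gen u$, so we may assume that $A_1$ and $A_2$ lie in this subgroup.

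The right-hand side of \eqref{eq:almost} is also additive when $A_1$ and $A_2$ are split along the $r$ cosets $\ov Nu^j$. Remove from $A_1$ and $A_2$ the coset which contributes least. As $1/r\leq\delta$, it suffices to prove \eqref{eq:almost} with $\delta=0$ for the remaining sets. There is an interval $J=\{j_0,\dots,j_0+r-2\}$ of integers such that we can write
\[
A_i=\bigsqcup_{j\in J}A_{i,j}u^j,\qquad
B=A_1S_1\cup A_2S_2=\bigsqcup_{j=j_0}^{j_0+r-1}B_ju^j
\]
with $A_{i,j},B_j\subseteq\ov N$. For $j\in J$ and $h\in I_i$ we have
\begin{equation}\label{eq:incl}
A_{i,j}\subseteq B_j\qquad\text{and}\qquad A_{i,j}\,b_h^{(j)}\subseteq B_{j+1}.
\end{equation}
Apply Lemma~\ref{lem:group} with $X=\bigcup_jB_j$, and put
\[
Y_j=\ini([B_j]),\qquad U_j=\ini([A_{1,j}])+\ini([A_{2,j}]),\qquad C_j=\ini([A_{1,j}])\cap\ini([A_{2,j}]).
\]
We make three observations for $j\in J$.

(a) We have $U_j\leq Y_j\cap Y_{j+1}$. This follows from \eqref{eq:incl} and $\ini(Eg)=\ini(E)$.

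(b) We have $C_jV^{(j)}\leq Y_j+Y_{j+1}$. Indeed, let $w\in C_j$ be nonzero and homogeneous of degree $e$. Choose $w_i\in[A_{i,j}]$ with lowest component $w$, and let $h\in I_1$, $h'\in I_2$. The vectors
\[
w_1-w_2\in[B_j]\qquad\text{and}\qquad w_1b_h^{(j)}-w_2b_{h'}^{(j)}\in[B_{j+1}]
\]
have no components in degrees up to $e$. So their components of degree $e+1$ lie in $Y_j$ and $Y_{j+1}$, respectively. The second component minus the first is $w(x_h^{(j)}-x_{h'}^{(j)})$. The differences $x_h^{(j)}-x_{h'}^{(j)}$ span $V^{(j)}$, because $x_0^{(j)}=0$.

(c) We have $\dim C_j\geq|A_{1,j}u^js_{1,l}\cap A_{2,j}u^js_{2,l}|$. Indeed, this intersection has the same size as a subset of $X$ of the form $A_{1,j}g\cap A_{2,j}g'$ with $g,g'\in\ov N$. The space $\ini([A_{1,j}g\cap A_{2,j}g'])$ is contained in $C_j$.

Adding the spaces $Y_j$ one at a time shows that
\[
\sum_j\dim Y_j\geq\sum_{j\in J}\dim(Y_j\cap Y_{j+1})+\dim\sum_jY_j .
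\]
The elements of $J$ are distinct modulo $r$. Hence, (a), (b), and \eqref{eq:exp} give
\[
|B|=\sum_j\dim Y_j\geq\sum_{j\in J}\dim U_j+\frac32\sum_{j\in J}\dim C_j
=|A_1|+|A_2|+\frac12\sum_{j\in J}\dim C_j .
\]
By (c), the last sum is at least $|A_1s_{1,l}\cap A_2s_{2,l}|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

We use an observation from \cite{EGS}: if $(S_1,S_2)$ is paradoxical, then $\gen{S_1}$ is infinite. Otherwise, $A_1=S_2\gen{S_1}$ and $A_2=\{1\}$ would violate \eqref{eq:hall}. By symmetry, $\gen{S_2}$ is infinite, too.

\begin{proof}[Proof of 1]
Take $H$ from Theorem~\ref{thm:C}, then $\delta$ from Theorem~\ref{thm:B}, and then $K$ from Theorem~\ref{thm:C}. Thus, $\T(H\times K)\leq2n+2$. A paradoxical pair in $H$ yields a doubling set, so $\T(H)>4n$. If $(S_1,S_2)$ is a paradoxical pair in $K$ with $1\in S_1\cap S_2$, then each $S_i$ contains more than $2n-4$ nontrivial elements. Hence, $\T(K)\geq4n-4$.
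\end{proof}

\begin{proof}[Proof of 2]
Let $G\leq H\times K$ consist of the pairs whose coordinates have the same image in $P$. This subgroup has finite index, so it is a finitely generated residually finite $p$-group. It maps onto $H$ and onto $K$. Therefore, $H\times K$ is a quotient of $G\times G$, and $\T(G\times G)\leq2n+2$.

Suppose that $(S_1,S_2)$ is a paradoxical pair in $G$ with $1\in S_1\cap S_2$, $|S_1|\leq|S_2|$, and $|S_1|+|S_2|\leq3n-2$. The set $S=S_1\cup S_2$ has at most $3n-4$ nontrivial elements. Let $S_H$ and $S_K$ be its projections. The groups $\gen{S_H}$ and $\gen{S_K}$ have the same image in $P$.

If this image is $P$, then $\gen{S_K}$ is finite. Since $S_H$ is not doubling, there is a finite set $A\subseteq H$ with $|AS_H|<2|A|$. Then
\[
|(A\times\gen{S_K})S|\leq|AS_H|\,|\gen{S_K}|<2\,|A\times\gen{S_K}| .
\]
So $S$ is not doubling in $H\times K$, and the pair is not paradoxical.

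If the image is a proper subgroup of $P$, then $\gen{S_H}$ is finite. The set $S_1$ has at most $(3n-4)/2\leq2n-4$ nontrivial elements, so $\gen{S_1}$ has finite projection to $K$ as well. Hence, $\gen{S_1}$ is finite, which is again a contradiction.

We conclude that $\T(G)\geq3n-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} Yu.~Bahturin, A.~Olshanskii. Actions of maximal growth. \emph{Proc. London Math. Soc.} 101 (2010), 27--72.

\bibitem{Bar} L.~Bartholdi. On amenability of group algebras, II: graded algebras. arXiv:math/0611709.

\bibitem{CGH} T.~Ceccherini-Silberstein, R.~Grigorchuk, P.~de la Harpe. Amenability and paradoxical decompositions for pseudogroups and for discrete metric spaces. \emph{Proc. Steklov Inst. Math.} 224 (1999), 57--97.

\bibitem{DMW} V.~Diekert, A.~G.~Myasnikov, A.~Wei\ss. Amenability of Schreier graphs and strongly generic algorithms for the conjugacy problem. arXiv:1501.05579.

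\bibitem{EJ} M.~Ershov. Kazhdan quotients of Golod--Shafarevich groups. With appendices by A.~Jaikin-Zapirain. \emph{Proc. London Math. Soc.} 102 (2011), 599--636.

\bibitem{EGS} M.~Ershov, G.~Golan, M.~Sapir. The Tarski numbers of groups. \emph{Adv. Math.} 284 (2015), 21--53.

\bibitem{Golan} G.~Golan. Every integer at least four is the Tarski number of a group. arXiv:2612.47178.

\bibitem{Golod} E.~S.~Golod. On nil-algebras and finitely approximable $p$-groups. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964), 273--276.

\bibitem{Miller} J.~S.~Miller. Two notes on subshifts. \emph{Proc. Amer. Math. Soc.} 140 (2012), 1617--1622.

\bibitem{Sapir} M.~Sapir. \emph{Combinatorial Algebra: Syntax and Semantics}. Springer, 2014.

\bibitem{Smok} A.~Smoktunowicz. Polynomial rings over nil rings need not be nil. \emph{J. Algebra} 233 (2000), 427--436.

\end{thebibliography}

\end{document}
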